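\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{{\rm Var}}

\begin{document}

\begin{center}
{\bf TWO MESSAGES SUFFICE FOR PRIVATE SUMMATION \\ IN THE SHUFFLE MODEL}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Balle, Bell, Gasc\'{o}n and Nissim (2019, 2020) showed that the sum of $n$ numbers in $[0,1]$ can be estimated
under $(\eps,\delta)$-differential privacy with mean squared error of order $n^{1/3}$, and no better,
when each user sends one anonymous message. With two messages they obtained order $n^{1/9}$.
We show that two messages remove the dependence on $n$.
The error of our protocol is asymptotically $2 \eps^{-2} \log(1/\delta)$ for small $\delta$,
the variance of the Gaussian mechanism of a trusted curator.
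Three messages give $2\eps^{-2}$, the variance of the Laplace mechanism, even for $\delta=\exp(-n^c)$ with $c$ small.
In both protocols all but a vanishing fraction of the users send a single message.
For two-message protocols of this kind we prove a matching lower bound against arbitrary analyzers,
with a sharp constant as $\eps \rightarrow 0$.
Its proof uses the Heilmann--Lieb theorem on the zeros of matching polynomials.
For additive analyzers we show that the factor $\log(1/\delta)$ is necessary however often the second message is used.
\end{abstract}

\section{Introduction}

The shuffle model of differential privacy originates in Bittau et al.\ (2017), Cheu et al.\ (2019) and Erlingsson et al.\ (2019).
Users randomize their own data, and the analyst receives their messages without learning who sent which.
The basic task is to add $n$ numbers in $[0,1]$,
and the basic question is how many messages a user must be allowed to send
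for the error to be comparable to that of a trusted curator.

Cheu et al.\ (2019) used about $\sqrt{n}$ messages per user.
Balle et al.\ (2019) showed that with one message and fixed privacy parameters, the optimal mean squared error has order $n^{1/3}$.
Balle et al.\ (2020) obtained order $n^{3^{-m}}$ with $m$ messages.
To our knowledge, their rate $n^{1/9}$ is the best available for two messages.
Balle et al.\ (2020) and Ghazi, Manurangsi, Pagh and Velingker (2020) obtained error $O(\eps^{-2})$ from the
split-and-mix protocol of Ishai et al.\ (2006).
This takes $O(1+\log(1/\delta)/\log n)$ messages, a number that diverges when $\delta$ is superpolynomially small.
Ghazi, Kumar, Manurangsi, Pagh and Sinha (2021) came arbitrarily close to the Laplace mechanism with $1+o(1)$ messages in expectation,
but with no fixed cap on the number that a user sends.

In this paper we show that a cap of two messages allows the accuracy of the Gaussian mechanism,
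and a cap of three allows the accuracy of the Laplace mechanism.
Hence two is the smallest cap under which the error does not grow with $n$, for fixed $\eps$ and $\delta$.
The expected number of messages is still $1+o(1)$.

We also give two lower bounds that separate two messages from three.
One holds for every analyzer when second messages are rare.
The other holds for every randomizer when the analyzer is additive, as it is in all the summation protocols above.
The analogous logarithmic loss for adding bits with a single message is due to Ghazi, Kumar, Manurangsi and Pagh (2020).

\subsection{Layout}

Section 2 recalls the model and the central benchmarks.
Section 3 gives the two-message protocol, Section 4 the lower bounds, and Section 5 the three-message protocol.
All proofs are in the supplement that follows the references.

\subsection{Notations}

Logarithms are natural, $T=\log(1/\delta)$, and limits are as $n \rightarrow \infty$.
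For real $u$, we write ${\rm rd}(u)$ for the random element of $\{\lfloor u \rfloor,\lceil u \rceil\}$ with mean $u$.
Two laws $P$ and $Q$ are {\it $(\eps,\delta)$-close} if
$P(E) \leq e^{\eps}Q(E)+\delta$ and $Q(E) \leq e^{\eps}P(E)+\delta$ for all events $E$.

\section{Summation in the central and shuffle models}

User $i$ holds $x_i \in [0,1]$, for $1 \leq i \leq n$.
An {\it $m$-message protocol} consists of a randomizer and an analyzer.
The randomizer assigns to each $x$ a law $R_x$ on multisets of at most $m$ messages from a countable alphabet.
The users draw independently from $R_{x_1},\ldots,R_{x_n}$, and $N$ denotes the multiset of all their messages.
The analyzer, which may be randomized, maps $N$ to an estimate $A$.
As is standard, all users follow the same randomizer, and it may depend on $n$, $\eps$ and $\delta$.
Padding each output to exactly $m$ messages with a dummy symbol changes nothing,
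since the number of dummies is determined by $N$.

The protocol is {\it $(\eps,\delta)$-private} if the laws of $N$ are $(\eps,\delta)$-close for any two inputs that differ in one coordinate.
Its mean squared error is
$$V = \sup_{x_1,\ldots,x_n} E \Big( A-\sum_{i=1}^n x_i \Big)^2.
$$

A curator who sees all the inputs can add Laplace noise of variance $2 \eps^{-2}$, see Dwork, McSherry, Nissim and Smith (2006).
Gaussian noise of variance $2 \eps^{-2}(T+\eps)$ also suffices.
These are our two benchmarks.
We let $\eps$ and $\delta$ vary with $n$, subject to
\begin{equation} \label{range}
n^{-0.005} \leq \eps \leq 1, \qquad \exp(-n^{0.005}) \leq \delta \leq \tfrac{1}{2}.
\end{equation}
The exponents here and below are chosen for short proofs, and not for performance at practical values of $n$.

\section{Gaussian accuracy with two messages}

\subsection{Regular users, helpers and decoys}

Both protocols have two kinds of messages, integer-valued {\it data messages} and {\it receipts}.
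A data message $a$ has score $(a-H)/\Delta$, where $H$ and $\Delta$ are parameters.
There is a finite set of {\it labels}.
Each label $e$ specifies two multisets $e^0$ and $e^1$ of data messages, and a rate $\lambda_e$, with
\begin{equation} \label{rates}
\lambda_e \geq n^{0.05}, \qquad \sum_e \lambda_e \leq n^{0.62}.
\end{equation}
Let $\rho = n^{-1}\sum_e \lambda_e$, $\gamma=n^{-1.01}$ and $B = \lceil n^{1/3} \rceil$.
A user with input $x$ takes one of three roles at random.

\smallskip \noindent
(R1) With probability $1-\rho-\gamma$ the user is {\it regular},
and sends one data message whose score has mean $x$.

\smallskip \noindent
(R2) With probability $\rho$ the user is a {\it helper}.
It picks a label $e$ with probability proportional to $\lambda_e$,
and sends $e^0$ or $e^1$ according to a fair coin.
It also sends the receipt $(e,y)$, where $y={\rm rd}(Bx)$.

\smallskip \noindent
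(R3) With probability $\gamma$ the user is a {\it decoy}.
It acts as a helper, except that $y$ is uniform on $\{0,\ldots,B\}$.

\smallskip \noindent
The score of a receipt $(e,y)$ is $y/B$ minus the average of the total scores of $e^0$ and $e^1$.
The analyzer outputs the sum of the scores of all messages.

The coins of the helpers protect the regular users.
A helper discloses its rounded input, but being a helper is so unlikely
that its receipt is better explained as coming from a decoy.

\subsection{Noise on a tree}

Let $L=\lceil n^{0.3} \rceil$, $W=\lceil n^{0.21} \rceil$, $\Delta=LW$ and $H=0$.
A regular user sends ${\rm rd}(\Delta x)$.
Form a tree on $\{0,\ldots,\Delta\}$ as follows.
Its {\it spine edges} join $(j-1)W$ to $jW$, for $1 \leq j \leq L$.
Its {\it leaf edges} join each $a$ not divisible by $W$ to $W \lfloor a/W \rfloor$.
The labels are the edges of this tree, and $e^0$ and $e^1$ are the two endpoints of $e$.
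Leaf edges have rate $n^{0.05}$ and spine edges have rate $4L\sigma^2$, where
\begin{equation} \label{sigma}
\sigma^2 = 2 \eps_0^{-2} [\log(2/\delta)+\eps], \qquad \eps_0 = \eps(1-\tfrac{1}{\log n}).
\end{equation}

\begin{thm} \label{thm1}
Assume {\rm (\ref{range})}. For large $n$ the above two-message protocol is $(\eps,\delta)$-private, and
$$V \leq [2+o(1)] \, \frac{\log(2/\delta)+\eps}{\eps^2}.
$$
Its alphabet has at most $n$ symbols, and a user sends more than one message with probability at most $n^{-1/3}$.
\end{thm}

{\sc Remarks}.
Changing a regular message is equivalent to changing the coin counts by $\pm 1$ along a path in the tree.
The path has at most $L$ spine edges, each carrying a count of variance about $L \sigma^2$.
The change is therefore about as hard to detect as a unit shift of ${\rm N}(0,\sigma^2)$.
Each spine count enters the estimate with weight $1/L$, so together they contribute variance about $\sigma^2$.

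\section{Lower bounds for two messages}

\subsection{Arbitrary analyzers}

Let $\eta$ be the probability that a user with input 1 sends two messages.
The next theorem places no restriction on the alphabet, the analyzer, or the laws $R_x$ for $x \neq 1$.

\begin{thm} \label{thm2}
Assume {\rm (\ref{range})}, $\delta \rightarrow 0$ and $\log(1/\eps)=o(T)$.
Consider $(\eps,\delta)$-private two-message protocols with $\eta \, (T/\eps^2)^3 \rightarrow 0$.

\smallskip \noindent
{\rm (a)} There is an absolute constant $c>0$ such that $V \geq cT/\eps^2$ for large $n$.

\smallskip \noindent
{\rm (b)} If in addition $\eps \rightarrow 0$, then $V \geq [2-o(1)]T/\eps^2$.
\end{thm}

Under (\ref{range}) the condition on $\eta$ holds whenever $\eta \leq n^{-1/3}$.
The protocol of Theorem \ref{thm1} is thus optimal in order within this class,
and optimal including the constant when $\eps \rightarrow 0$.
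For fixed $\eps$, part (a) gives $V \rightarrow \infty$ whenever $\eta \rightarrow 0$ and $\delta \rightarrow 0$,
because $\delta$ may be replaced by a larger sequence that tends to 0 slowly.

\subsection{Arbitrary randomizers}

Call an analyzer {\it additive} if there are a real function $f$ on the alphabet, a constant $f_0$ and a modulus $q \geq n$ such that
$$A \equiv f_0+\sum_{a \in N} f(a) \pmod q.
$$
This covers sums of scores, and the modular sums used in split-and-mix.

\begin{thm} \label{thm3}
There is an absolute constant $c>0$ such that for all $n$, $0<\eps \leq 1$ and $0<\delta \leq c \eps^2$,
every $(\eps,\delta)$-private two-message protocol with an additive analyzer satisfies
$$1+V \geq c \min \{ n, \ \eps^{-1} \log(\eps^2/\delta) \}.
$$
\end{thm}

For fixed $\eps$ and $\delta \rightarrow 0$ this matches Theorem \ref{thm1} in order.
Both lower bounds use only the inputs 0 and 1, so they hold for the summation of bits as well.
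They do not cover protocols that combine frequent second messages with a non-additive analyzer.
Whether such a protocol can avoid the factor $T$ remains open.

\section{Laplace accuracy with three messages}

With a third message a helper can choose between two pairs of data messages that have the same sum.
Its coin then causes no error.
The use of noise that cancels in the sum, together with negative binomial shares of a discrete Laplace variable,
follows Ghazi et al.\ (2021). The shares also appear in Balle et al.\ (2020).
The roles (R1)--(R3) are what allow the cap of three.

Let $\Delta=\lceil n^{0.51} \rceil$, $H=\lceil n^{0.53} \rceil$, $M=2H+\Delta$, $n_0 = \lceil n-3n^{0.62} \rceil$ and
$\alpha=e^{-\eps_0/\Delta}$, with $\eps_0$ as in (\ref{sigma}).
A regular user draws $Z$, the difference of two independent negative binomial variables with generating function
$[(1-\alpha)/(1-\alpha z)]^{1/n_0}$, and sends
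$$H+{\rm rd}(\Delta x)+Z {\bf 1}_{\{|Z| \leq H\}} \in \{0,\ldots,M\}.
$$
For each $2 \leq a \leq M$ there is a label of rate $n^{0.05}$, with
\begin{equation} \label{split}
e^0=\{a,0\}, \qquad e^1=\{p(a),a-p(a)\},
\end{equation}
where $p(a)$ is the largest power of two strictly below $a$.

\begin{thm} \label{thm4}
Assume {\rm (\ref{range})}. For large $n$ the above three-message protocol is $(\eps,\delta)$-private, and
$V \leq [2+o(1)] \eps^{-2}$.
Its alphabet has at most $n$ symbols, and a user sends more than one message with probability at most $n^{-1/3}$.
\end{thm}

{\sc Example} 1.
Fix $\eps$ and let $\delta=n^{-2}$.
Consider the protocols in which a user sends more than one message with probability at most $n^{-1/3}$.
Under a cap of one message, $V$ has order at least $n^{1/3}$ by Balle et al.\ (2019).
Under a cap of two, the optimal order is exactly $\log n$, by Theorems \ref{thm1} and \ref{thm2}.
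Under a cap of three, $V$ can be kept bounded, by Theorem \ref{thm4}.

\section*{References}

{\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt \parsep=1pt}
\item Agarwal, Suresh, Yu, Kumar and McMahan (2018). cpSGD: communication-efficient and differentially-private distributed SGD. {\it NeurIPS}.
\item Alimohammadi, Anari, Shiragur and Vuong (2021). Fractionally log-concave and sector-stable polynomials: counting planar matchings and more. {\it STOC}.
\item Balle, Bell, Gasc\'{o}n and Nissim (2019). The privacy blanket of the shuffle model. {\it CRYPTO}.
\item Balle, Bell, Gasc\'{o}n and Nissim (2020). Private summation in the multi-message shuffle model. {\it CCS}.
\item Bittau et al.\ (2017). Prochlo: strong privacy for analytics in the crowd. {\it SOSP}.
\item Cheu, Smith, Ullman, Zeber and Zhilyaev (2019). Distributed differential privacy via shuffling. {\it EUROCRYPT}.
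\item Dwork, Kenthapadi, McSherry, Mironov and Naor (2006). Our data, ourselves: privacy via distributed noise generation. {\it EUROCRYPT}.
\item Dwork, McSherry, Nissim and Smith (2006). Calibrating noise to sensitivity in private data analysis. {\it TCC}.
\item Erlingsson, Feldman, Mironov, Raghunathan, Talwar and Thakurta (2019). Amplification by shuffling: from local to central differential privacy via anonymity. {\it SODA}.
\item Ghazi, Golowich, Kumar, Manurangsi, Pagh and Velingker (2020). Pure differentially private summation from anonymous messages. {\it ITC}.
\item Ghazi, Kumar, Manurangsi and Pagh (2020). Private counting from anonymous messages: near-optimal accuracy with vanishing communication overhead. {\it ICML}.
\item Ghazi, Kumar, Manurangsi, Pagh and Sinha (2021). Differentially private aggregation in the shuffle model: almost central accuracy in almost a single message. {\it ICML}.
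\item Ghazi, Manurangsi, Pagh and Velingker (2020). Private aggregation from fewer anonymous messages. {\it EUROCRYPT}.
\item Heilmann and Lieb (1972). Theory of monomer-dimer systems. {\it Comm.\ Math.\ Phys.} {\bf 25}, 190--232.
\item Ishai, Kushilevitz, Ostrovsky and Sahai (2006). Cryptography from anonymity. {\it FOCS}.
\end{list}}

\clearpage
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

\begin{center}
{\bf SUPPLEMENT TO ``TWO MESSAGES SUFFICE FOR PRIVATE SUMMATION IN THE SHUFFLE MODEL''}
\end{center}

\section{Introduction}

Section S2 collects the bounds shared by the two protocols.
Sections S3--S6 prove Theorems \ref{thm1}--\ref{thm4} in turn.

\subsection{Notations}

Let $\tau=n^{0.01}$.
A quantity is {\it negligible} if it is $O(n^C e^{-\tau})$ for some constant $C$.
By (\ref{range}), negligible quantities are $o(\delta)$.
We identify a multiset of data messages with its vector of counts, write $[a]$ for the vector of the single message $a$,
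and set $\partial e = e^1-e^0$.
Let $d_e$ be the total score of $e^1$ minus that of $e^0$.

Closeness is preserved by applying a common randomized map, and by mixing close pairs with common weights.
The ends of a chain of $k$ pairs that are $(\eps,\delta)$-close are $(k\eps,ke^{k\eps}\delta)$-close.

\section{Accuracy and privacy under (R1)--(R3)}

A {\it configuration} records the roles and labels of all users.
It is {\it good} if there are at least $n-3n^{0.62}$ regular users, at most $\tau$ decoys,
and at least $(1-n^{-0.01})\lambda_e$ helpers with label $e$, for every $e$.
The probability of more than $\tau$ decoys is at most $(n\gamma)^{\tau}$.
Together with (\ref{rates}) and Chernoff's bound, this shows that the configuration is good except with negligible probability.

\begin{lem} \label{lem1}
If the score of a regular message has variance at most $\sigma_R^2$ for every input, then
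$$V \leq n \sigma_R^2+[1+o(1)] \sum_e \tfrac{1}{4} \lambda_e d_e^2+o(1).
$$
\end{lem}

\begin{proof}
Given the configuration, the errors of the users are independent.
Those of regular users and helpers have mean zero, and that of a decoy has mean in $[-1,1]$.
The expected squared bias is thus at most the second moment of the number of decoys, which is $o(1)$.
With label $e$, a helper has variance at most $B^{-2}+d_e^2/4$, and a decoy at most $1+d_e^2/4$.
The expected numbers of these users are $\lambda_e$ and $\lambda_e \gamma/\rho=o(\lambda_e)$.
The lemma follows from $n\rho B^{-2} \rightarrow 0$ and $n \gamma \rightarrow 0$.
\end{proof}

\begin{lem} \label{lem2}
Suppose that, given any good configuration and any inputs,
changing the input of one regular user leads to $(\eps',\delta')$-close laws of $N$, where $\eps' \leq 1$.
Then for large $n$ the protocol is $(\eps'+n^{-0.02},\delta'')$-private,
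where $\delta''$ is $[1+o(1)]\delta'$ plus a negligible quantity.
\end{lem}

\begin{proof}
Let $P$ and $P'$ correspond to inputs that differ only at user 1, and let $E$ be an event defined by $N$.
We omit negligible additive terms. By assumption,
\begin{eqnarray}
P(E, \mbox{1 regular}) & \leq & e^{\eps'} P'(E, \mbox{1 regular})+\delta', \label{p1} \\
P(E, \mbox{1 decoy}) & = & P'(E, \mbox{1 decoy}). \label{p2}
\end{eqnarray}
Every law on $\{0,\ldots,B\}$ is at most $B+1$ times the uniform law, so
\begin{equation} \label{p3}
P(E, \mbox{1 helper}) \leq \tfrac{\rho(B+1)}{\gamma} P'(E, \mbox{1 decoy}).
\end{equation}

Take a good configuration in which user 1 is a decoy and user $i$ is regular, and exchange their roles.
The result is a good configuration of the same probability.
Decoys ignore their inputs and $N$ is unordered,
so the exchange has the same effect on the law of $N$ as changing the input of one regular user. Hence
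$$P'(E, \mbox{good, 1 decoy, $i$ regular}) \leq e^{\eps'} P'(E, \mbox{good, $i$ decoy})+\gamma \delta'.
$$
Sum over $i \neq 1$. A good configuration has at least $n/2$ regular users and at most $\tau$ decoys, so
$$\tfrac{n}{2} P'(E, \mbox{good, 1 decoy}) \leq e^{\eps'} \tau P'(E)+n \gamma \delta'.
$$
Substituting in (\ref{p3}) gives
$$P(E, \mbox{1 helper}) \leq 2 \rho(B+1) \Big[ \tfrac{e^{\eps'}\tau}{n \gamma} P'(E)+\delta' \Big].
$$
Here $\rho(B+1)=O(n^{-0.046})$ and $\tau/(n\gamma)=n^{0.02}$.
Adding (\ref{p1}) and (\ref{p2}) completes the proof.
\end{proof}

The next lemma is a form of the binomial mechanism of Dwork, Kenthapadi et al.\ (2006) and Agarwal et al.\ (2018).

\begin{lem} \label{lem3}
Let $X=(X_1,\ldots,X_d)$ have independent ${\rm Binomial}(n_j,\frac{1}{2})$ coordinates with $n_j \geq 16 \tau$,
and let $\mu^2=\sum_j 4/n_j$.
For $u \in \{-1,1\}^d$ and $T'>0$, the laws of $X$ and $X+u$ are $(\eps',\delta')$-close, where
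$$\eps' = \mu \sqrt{2T'}+\tfrac{1}{2}\mu^2+8 \sum_j (\tau/n_j)^{3/2}, \qquad \delta'=e^{-T'}+2de^{-\tau}.
$$
\end{lem}

\begin{proof}
By symmetry we may take all $u_j=1$ and prove one of the two inequalities.
Let $U_j=n_j-2X_j$, a sum of $n_j$ random signs, and let $w_j=(U_j+1)/(n_j+1)$.
The log likelihood ratio of the first law to the second, evaluated at $X$, is
$$\sum_j \log \tfrac{n_j-X_j+1}{X_j} = \sum_j \log \tfrac{1+w_j}{1-w_j}.
$$
By Hoeffding's inequality, outside an event of probability $\delta'$,
$$|w_j| \leq 2\sqrt{\tau/n_j} \leq \tfrac{1}{2} \mbox{ for all } j, \qquad \sum_j \tfrac{2U_j}{n_j+1} \leq \mu \sqrt{2T'}.
$$
Since $\log \frac{1+w}{1-w} \leq 2w+|w|^3$ for $|w| \leq \frac{1}{2}$, the log likelihood ratio is then at most $\eps'$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

By (\ref{range}), $1 \leq \sigma^2=O(n^{0.015})$.
The total rate is at most $4L^2\sigma^2+\Delta n^{0.05}=O(n^{0.615})$, so (\ref{rates}) holds for large $n$.
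There are $O(\Delta B)=o(n)$ symbols, and $\rho+\gamma \leq n^{-1/3}$.

\subsection{Accuracy}

We have $n\sigma_R^2 \leq n/\Delta^2 \rightarrow 0$.
On spine edges $|d_e|=1/L$, and on leaf edges $|d_e| \leq 1/L$. Hence
$$\sum_e \tfrac{1}{4} \lambda_e d_e^2 \leq \sigma^2+\Delta n^{0.05} L^{-2} = \sigma^2+o(1),
$$
and Lemma \ref{lem1} gives $V \leq [1+o(1)]\sigma^2$.

\subsection{Privacy}

Fix a good configuration in which user 1 is regular.
Condition also on the receipts, the coins of the decoys, and the messages of the other regular users.
If user 1 sends $a$, the vector of data counts is a fixed vector plus
$$[a]+\sum_e X_e \, \partial e.
$$
Here the $X_e$ are independent ${\rm Binomial}(n_e,\frac{1}{2})$, with $n_e \geq (1-n^{-0.01})\lambda_e$.

For any $a'$, the vector $[a']-[a]$ is a sum of terms $\pm \partial e$ over the path from $a$ to $a'$.
This path has at most $L$ spine edges and two leaf edges.
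Apply Lemma \ref{lem3} to its edges, with $T'=\log(2/\delta)$. We have
$$\mu^2 \leq (1-n^{-0.01})^{-1}(\sigma^{-2}+8n^{-0.05}) = [1+O(n^{-0.01})]\sigma^{-2}.
$$
By (\ref{sigma}), $\mu \leq (1-\frac{1}{2 \log n})\mu_0$ for large $n$, where $\mu_0=\eps/\sqrt{2(T'+\eps)}$.
Writing $y=\eps/(T'+\eps)$,
$$\mu_0 \sqrt{2T'}+\tfrac{1}{2}\mu_0^2 = \eps(\sqrt{1-y}+\tfrac{y}{4}) \leq \eps.
$$
The remaining term in Lemma \ref{lem3} is $O(\tau^{3/2}L^{-1/2}+n^{-0.06})=O(n^{-0.06})$.
Since $\eps/\log n$ is of larger order than $n^{-0.02}$,
the laws for $a$ and $a'$ are $(\eps-n^{-0.02},[\frac{1}{2}+o(1)]\delta)$-close.
Average over the rounding and the conditioning, and apply Lemma \ref{lem2}. \qed

\section{Proof of Theorem \ref{thm2}}

Write $R_1=(1-\eta)\nu+\eta \xi$, where $\nu$ produces at most one message and $\xi$ produces two.
For $t>0$, let $P_t$ be the model in which each user is independently {\it marked} with odds $t/n$.
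Marked users draw from $\nu$, and the others from $R_0$.
Let $K$ be the number of marked users, and set
$$\widehat K = E_t(K \,|\, N), \qquad S=\Var_t(K \,|\, N).
$$
We only use $t$ of exact order $T/\eps^2$.
Thus $t=O(n^{0.015})$, $\eps^2 t \rightarrow \infty$ and $t^3\eta \rightarrow 0$.
Also $E_tK=t+o(1)$ and $\Var_t K \leq t$.

Given the marks, the law of $N$ is at most $(1-\eta)^{-K}$ times its law when marked users have input 1 and the others have input 0.
Therefore
\begin{equation} \label{acc}
E_t S \leq E_t(A-K)^2 \leq V E_t (1-\eta)^{-K} = [1+o(1)]V.
\end{equation}
Lemma \ref{lem4}, which is proved in Section S4.3, describes the values of $S$ that privacy excludes.

\begin{lem} \label{lem4}
Fix $b>0$ and $0<\theta<1$, and let $s=b\eps$. The $P_t$-probability that both
\begin{eqnarray}
t-se^{2s}S & \geq & te^{(1+\theta)\eps-s}, \label{c1} \\
\tfrac{1}{2}s^2(t-e^{-2s}S) & \leq & (1-\theta)T \label{c2}
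\end{eqnarray}
hold tends to $0$.
\end{lem}

\subsection{The order of the error}

\begin{proof}[Proof of Theorem \ref{thm2}(a)]
Take $t=T/(9\eps^2)$, $b=3$ and $\theta=\frac{1}{2}$. Then (\ref{c2}) always holds.
Since $1-e^{-3\eps/2} \geq \eps/2$ for $\eps \leq 1$, (\ref{c1}) holds whenever $S \leq t/(6e^6)$.
By Lemma \ref{lem4}, $P_t(S>t/(6e^6)) \rightarrow 1$. Now apply (\ref{acc}).
\end{proof}

\subsection{The sharp constant}

\begin{proof}[Proof of Theorem \ref{thm2}(b)]
Let $V_*=2T/\eps^2$. We first show that
\begin{equation} \label{info}
\Var_t \widehat K \leq [a+o(1)]t \quad \mbox{ if } t/V_* \rightarrow a \in (0,1).
\end{equation}
Let $Y=1-S/t$, so that $Y \leq 1$.
Since $\eps \rightarrow 0$, expanding the exponentials shows that for large $n$, (\ref{c1}) and (\ref{c2}) are implied by
\begin{equation} \label{c3}
bY>1+2\theta, \qquad ab^2Y<1-2\theta.
\end{equation}
Given $y \in (a,1]$, take $\theta$ small and $b=(1+3\theta)/y$.
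Then (\ref{c3}) holds for all $Y$ in a neighborhood of $y$.
By Lemma \ref{lem4} and compactness, $P_t(Y \geq a') \rightarrow 0$ for every $a'>a$.
As $\Var_t \widehat K = \Var_t K-E_tS \leq tE_tY$, this proves (\ref{info}).

Suppose now that $V/V_* \rightarrow \ell<1$ along a subsequence.
Fix a small $a_0>0$, and let $g(t)=E_tA$.
By (\ref{acc}), $g(t)=t+O(\sqrt{V_*})$ at $t=a_0V_*$ and at $t=2a_0V_*$.
By the mean value theorem, $g'(t)=1+o(1)$ at some $t$ between these points.
Pass to a further subsequence along which $t/V_* \rightarrow a \in [a_0,2a_0]$.

The family $P_t$ is exponential in $K$, with natural parameter $\log t$.
Moreover $A$ and $K$ are conditionally independent given $N$. Hence
$$tg'(t) = {\rm Cov}_t(A,K) = {\rm Cov}_t(A,\widehat K).
$$
By (\ref{acc}), the standard deviation of $A$ is at most $[1+o(1)]\sqrt{V}+\sqrt{t}$.
The Cauchy--Schwarz inequality and (\ref{info}) then give
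$$1 \leq \sqrt{\ell}+\sqrt{a} \leq \sqrt{\ell}+\sqrt{2a_0},
$$
which is false for $a_0$ small.
\end{proof}

\subsection{Proof of Lemma \ref{lem4}}

The cap of two messages enters only through the following lemma, which is proved in Section S4.4.

\begin{lem} \label{lem5}
Let $n$ independent and identically distributed users each be marked or unmarked.
Suppose that unmarked users send at most two messages and marked users at most one.
Given $N$, the number of marked users is distributed as a sum of independent variables with values in $\{0,1,2\}$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem4}]
Let $u=t/n$ and $u'=e^{-s}u\eta/(1-\eta)$.
For $0 \leq r \leq s$, let $Q_r$ be the model in which the users draw independently from the mixture proportional to
$$R_0+u'\xi+e^{-r}u\nu.
$$
A user is marked if it draws from the last component.
Let $m(r)$ and $v(r)$ be the conditional mean and variance of $K$ given $N$ under $Q_r$.
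Let $k(r)$ be the unconditional mean.
Then $k(r) \leq te^{-r}$, and $k(r)=te^{-r}+o(1)$ uniformly in $r$.

\smallskip
{\it Comparison of $Q_0$ with $P_t$.}
Let $D$ be the event that some user draws from the component $u'\xi$.
Then $P_t$ is $Q_0$ conditioned on $D^c$.
A union bound over the users gives $E_{Q_0}(K^j{\bf 1}_D)=O(t^{j+1}\eta)$ for $j=0,1,2$.
In particular $Q_0(D) \rightarrow 0$. We also have
$$E_{Q_0}(K^j \,|\, N) = [1-Q_0(D \,|\, N)]E_t(K^j \,|\, N)+E_{Q_0}(K^j{\bf 1}_D \,|\, N).
$$
By Markov's inequality, the $j$th conditional moments in the two models differ by $O_p(t^{j+1}\eta)$.
Since $t^3\eta \rightarrow 0$ and $\sqrt{t}=o(\eps t)$, under $Q_0$,
\begin{equation} \label{m0}
m(0)=t+o_p(\eps t), \qquad v(0)=S+o_p(1).
\end{equation}

\smallskip
{\it Tilting.}
Differentiating in $r$ shows that $m'=-v$, that $-v'$ is the third conditional cumulant of $K$, and that
$$\Lambda := \log \frac{Q_0(N)}{Q_s(N)} = \int_0^s [m(r)-k(r)] \, dr.
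$$
By Lemma \ref{lem5}, $|v'| \leq 2v$. Hence for $0 \leq r \leq s$,
$$m(0)-re^{2s}v(0) \leq m(r) \leq m(0)-re^{-2s}v(0).
$$
Using (\ref{m0}), $1-e^{-r} \leq r$ and $\eps^2t=O(T)$, we obtain under $Q_0$,
\begin{eqnarray}
m(s) & \geq & t-se^{2s}S-o_p(\eps t), \label{ms} \\
\Lambda & \leq & \tfrac{1}{2}s^2(t-e^{-2s}S)+o_p(T). \label{Lam}
\end{eqnarray}

\smallskip
{\it Privacy.}
By the choice of $u'$, each user under $Q_s$ draws from a mixture of $R_0$ and $R_1$.
So $Q_s$ is a run of the actual protocol on independent random inputs.
Since $\nu \leq R_1/(1-\eta)$, for every event $E$ defined by $N$,
$$E_{Q_s}[m(s){\bf 1}_E] = k(s) \, Q_s(E \,|\, \mbox{user 1 is marked})
\leq \frac{te^{-s}}{1-\eta}[e^{\eps}Q_s(E)+\delta].
$$
Take $E=\{m(s) \geq te^{(1+\theta/2)\eps-s}\}$.
As $\eta=o(\eps)$, it follows that $Q_s(E)=O(\delta/\eps)$. Therefore
\begin{equation} \label{small}
Q_0(E, \ \Lambda \leq (1-\tfrac{\theta}{2})T) = O(\delta^{\theta/2}/\eps) \rightarrow 0.
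\end{equation}
By (\ref{ms}) and (\ref{Lam}), outside an event of vanishing $Q_0$-probability,
(\ref{c1}) and (\ref{c2}) imply the event in (\ref{small}).
The lemma follows because $Q_0(D) \rightarrow 0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem5}}

We use the following theorem of Heilmann and Lieb (1972).
Give the edges of the complete graph on $\{1,\ldots,d\}$ nonnegative weights,
and let $w({\cal M})$ be the product of the weights in a matching ${\cal M}$. Then
\begin{equation} \label{HL}
\sum_{\cal M} w({\cal M}) \prod_{i \mbox{\scriptsize\ unmatched}} z_i \neq 0
\quad \mbox{ whenever } {\rm Re} \, z_i>0 \mbox{ for all } i.
\end{equation}
The passage from half-planes to sectors below adapts an argument of Alimohammadi et al.\ (2021) for matchings of fixed size.

\begin{proof}[Proof of Lemma \ref{lem5}]
Fix a value of $N$ with positive probability, and number its $d$ messages in a uniformly random order.
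The pairs of messages with a common sender form a matching ${\cal M}$.
If ${\cal M}$ has $j$ edges, then $n-d+j$ users are silent,
and the messages can be assigned to users in $n!/(n-d+j)!$ ways.
Hence $E(z^K \,|\, N)$ is a positive multiple of
\begin{equation} \label{pgf}
G(z) = \sum_{\cal M} w({\cal M}) \,
\frac{(\alpha_0+\beta_0z)^{n-d+|{\cal M}|}}{(n-d+|{\cal M}|)!}
\prod_{i \mbox{\scriptsize\ unmatched}} (\alpha_i+\beta_iz),
\end{equation}
where terms with a negative exponent are omitted.
Here $\alpha_i$ and $\beta_i$ are the probabilities that a user is unmarked, respectively marked, and sends just the $i$th message.
Likewise $\alpha_0$ and $\beta_0$ refer to silence.
The weight of an edge is twice the probability that a user's output, listed in random order, is that ordered pair.

We claim that $G(z) \neq 0$ when ${\rm Re} \, z>0$.
By Hurwitz's theorem and $G(1)>0$, it suffices to prove this after adding a small positive number to each of $\alpha_0,\ldots,\alpha_d$.
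Let $\phi=\arg z$, and put
$$z_i=e^{-{\rm i}\phi/2}(\alpha_i+\beta_iz) \mbox{ for } 1 \leq i \leq d, \qquad \zeta=e^{-{\rm i}\phi}(\alpha_0+\beta_0z).
$$
Then $z_i \neq 0$, $|\arg z_i|<\pi/4$ and ${\rm Re} \, \zeta>0$.
Let $Z_j$ be the part of the sum in (\ref{HL}) with $|{\cal M}|=j$.
Let $J$ be the largest size of a matching of positive weight, and note that $h:=n-d+J \geq 0$.
The phases extracted from the terms of (\ref{pgf}) do not depend on $|{\cal M}|$.
So up to a factor of modulus one,
\begin{equation} \label{op}
G(z) = \sum_{j=0}^J Z_j \Big( \frac{d}{d\zeta} \Big)^{J-j} \frac{\zeta^h}{h!}.
\end{equation}

Let $F(x)=\sum_j Z_jx^j$. Replacing each $z_i$ by $\kappa z_i$ turns the sum in (\ref{HL}) into $\kappa^dF(\kappa^{-2})$.
This is nonzero for $\kappa \neq 0$ with $|\arg \kappa| \leq \pi/4$.
Also $F(0)=\prod_i z_i \neq 0$.
Hence all zeros of $F$ have negative real part.
Moreover $Z_j$ at $j=J$ is nonzero.
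Indeed, as a polynomial in $z_1,\ldots,z_d$ it is not identically zero, and it is the limit of $\kappa^{2J}F(\kappa^{-2})$ as $\kappa \downarrow 0$,
so Hurwitz's theorem applies.
The operator in (\ref{op}) therefore factors as
$$Z_0 \prod_{l=1}^J \Big( \frac{d}{d\zeta}+\omega_l \Big), \qquad {\rm Re} \, \omega_l>0.
$$
If a polynomial $f$ has no zeros in the open right half-plane, then ${\rm Re}(f'/f) \geq 0$ there,
so $f'+\omega_lf$ has no zeros there either.
Starting from $f(\zeta)=\zeta^h$ proves the claim.

The real polynomial $G$ thus has all its zeros in the closed left half-plane.
It is a product of linear and quadratic factors with nonnegative coefficients.
After normalization, each factor is the generating function of a variable with values in $\{0,1,2\}$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

Let $V_1=1+V$. We may assume that $V_1 \leq c_0n$, for a small absolute constant $c_0$.
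Pad every output to a pair $(a,b)$, with $f=0$ on the dummy symbol.
Then add $f_0/(2n)$ to $f$, so that we may take $f_0=0$.
In this section $E_x$ denotes expectation under $R_x$, for $x=0,1$.

\subsection{A bounded statistic}

\begin{lem} \label{lem6}
There is a function $g$ such that $G=g(a)+g(b)$ satisfies $|G| \leq 4$ and
$$E_0G=0, \quad E_0G^2 \leq 200V_1/n, \quad E_1G \geq 0, \quad E_1G^2 \geq c_1,
$$
where $c_1>0$ is an absolute constant that is the same for all small $c_0$.
\end{lem}

\begin{proof}
Since $q \geq n$, there is a multiple $\theta$ of $2\pi/q$ with $\frac{1}{4} \leq \theta \sqrt{V_1} \leq \frac{1}{2}$.
Let $\varphi_x=E_xe^{{\rm i}\theta[f(a)+f(b)]}$.
Accuracy on inputs with $k$ ones and $n-k$ zeros gives
\begin{equation} \label{cf}
|\varphi_0^{n-k}\varphi_1^ke^{-{\rm i}\theta k}-1| \leq \theta \sqrt{V} \leq \tfrac{1}{2}, \qquad 0 \leq k \leq n.
\end{equation}
Taking $k=0$ and $k=n$ shows that $1-|\varphi_x| \leq 1/n$.
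Let $\beta \in (-\pi,\pi]$ be congruent to $\arg \varphi_1-\arg \varphi_0-\theta$ modulo $2\pi$.
By (\ref{cf}), $k\beta$ lies within $\pi/3$ of a multiple of $2\pi$ for all $k \leq n$.
This forces $|\beta| \leq \pi/(3n)$.

Let $h=\lceil 1/\theta \rceil \leq 5\sqrt{V_1}$, so that $1 \leq h\theta \leq \frac{3}{2}$.
Set $\psi(a)=h\theta f(a)-\frac{h}{2} \arg \varphi_0$ and $\Sigma=\psi(a)+\psi(b)$.
Since $|z^h-w^h| \leq h|z-w|$ on the unit circle,
\begin{equation} \label{conc}
E_x|e^{{\rm i}\Sigma}-e^{{\rm i}xh(\theta+\beta)}|^2 \leq 2h^2(1-|\varphi_x|) \leq 50V_1/n.
\end{equation}
For $j=1,2$, let
$$G_j=\sin j\psi(a)+\sin j\psi(b) = 2 \sin(j\Sigma/2) \cos(j[\psi(a)-\psi(b)]/2).
$$
By (\ref{conc}), $E_0G_j^2 \leq 200V_1/n$.
For $c_0$ small, (\ref{conc}) also shows that under $R_1$, with probability at least $\frac{1}{2}$,
$\Sigma$ lies in $[0.9,1.6]$ modulo $2\pi$.
Since $\cos^2(y/2)+\cos^2y \geq \frac{7}{16}$ for all $y$, on this event
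$G_1^2+G_2^2 \geq \frac{7}{4}\sin^2(0.45)$.
So $E_1G_j^2$ is bounded below for some $j$.
Take $G=\pm(G_j-E_0G_j)$, with the sign that makes $E_1G \geq 0$,
and note that $|E_0G_j| \leq \sqrt{200c_0}$.
\end{proof}

\subsection{Exponential moments}

We now compare moment generating functions, as Ghazi, Golowich et al.\ (2020) did for $\delta=0$.

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $M_x(\lambda)=E_xe^{\lambda G}$.
Since $e^y \geq 1+y+y^2/(2+|y|)$, Lemma \ref{lem6} gives $M_1(\lambda) \geq 1+c_1\lambda^2/(2+4\lambda)$.
Hence $M_1(\lambda) \geq e^{3\eps}$ for $\lambda=C_1\sqrt{\eps}$, with $C_1$ a large absolute constant.
By Lemma \ref{lem6} and Taylor's theorem, $M_0(\lambda)$ and $M_0(2\lambda)$ lie in $[1,e^{C_2\eps V_1/n}]$,
for an absolute constant $C_2$.
Take $c_0 \leq 1/C_2$, so that $M_0(\lambda) \leq e^{\eps}$.

Let $P$ be the law of the padded multiset when all inputs are 0, and $Q$ its law when one input is changed to 1.
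Let $U$ be the product of $e^{\lambda g(a)}$ over all its messages. Then
$$E_QU-e^{\eps}E_PU = M_0(\lambda)^{n-1}[M_1(\lambda)-e^{\eps}M_0(\lambda)] \geq \eps.
$$
By privacy, the measure $(Q-e^{\eps}P)_+$ has mass at most $\delta$, and it is dominated by $Q$.
The Cauchy--Schwarz inequality therefore gives
$$\eps^2 \leq \delta E_QU^2 \leq \delta \exp(8C_1+C_2\eps V_1).
$$
For $\delta \leq e^{-16C_1}\eps^2$ we conclude that $V_1 \geq \log(\eps^2/\delta)/(2C_2\eps)$.
\end{proof}

\section{Proof of Theorem \ref{thm4}}

The total rate is $O(n^{0.58})$, so (\ref{rates}) holds.
There are $O(MB)=o(n)$ symbols, and $\rho+\gamma \leq n^{-1/3}$.
The sum of $n_0$ independent copies of $Z$ is a difference of two independent geometric variables.
It has mass proportional to $\alpha^{|k|}$ at each integer $k$,
and variance $2\alpha/(1-\alpha)^2 \leq 2\Delta^2/\eps_0^2$.

\subsection{Accuracy}

Truncation leaves $Z$ symmetric and does not increase its variance. Hence
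$$n\sigma_R^2 \leq \frac{n}{\Delta^2}+\frac{2n}{n_0\eps_0^2} = \frac{2+o(1)}{\eps^2}.
$$
By (\ref{split}), $d_e=0$ for every label. The bound on $V$ follows from Lemma \ref{lem1}.

\subsection{Privacy}

Lemma \ref{lem7} is proved in Section S6.3.

\begin{lem} \label{lem7}
If two multisets of $k$ elements of $\{0,\ldots,M\}$ have the same sum,
then their difference is a sum of $O(k \log M)$ vectors of the form $\pm \partial e$.
\end{lem}

Fix a good configuration in which user 1 is regular.
Condition on the receipts, the coins of the decoys, and the rounded inputs of the other regular users.
We compare two rounded inputs $a,a' \in \{0,\ldots,\Delta\}$ of user 1, with probabilities $P_a$ and $P_{a'}$.
Let ${\bf Z}$ be the vector of untruncated noises of the regular users,
and let $\Sigma$ be the sum of its entries and the rounded input of user 1.
There are at least $n_0$ regular users, so the laws of $\Sigma$ under $P_a$ and $P_{a'}$ are $(\eps_0,0)$-close.

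Call ${\bf Z}$ {\it sparse} if at most $\tau$ of its entries are nonzero and all of them lie in $[-H,H]$.
We have $P(|Z|>H) \leq 2\alpha^H$, which is negligible by (\ref{range}), and
$$P(Z \neq 0) \leq 2[1-(1-\alpha)^{1/n_0}] = O(n^{-1} \log n).
$$
So the probability $\delta_2$ that ${\bf Z}$ is not sparse is negligible.

Suppose that $(a,{\bf z})$ and $(a',{\bf z}')$ give the same value of $\Sigma$, with ${\bf z}$ and ${\bf z}'$ sparse.
The two lists of regular messages have the same sum, and they differ in at most $2\tau+1$ places.
By Lemma \ref{lem7}, their count vectors are joined by $O(\tau \log n)$ steps $\pm \partial e$.
Each step is a unit shift of one coin count.
By Lemma \ref{lem3} with $d=1$ and $T'=\tau$, it leads to laws on integer vectors that are $(O(n^{-0.02}),3e^{-\tau})$-close.
Chaining these steps, for every event $E$ defined by $N$,
\begin{equation} \label{chain}
P_a(E \,|\, {\bf Z}={\bf z}) \leq e^{\eps_1}P_{a'}(E \,|\, {\bf Z}={\bf z}')+\delta_1,
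\end{equation}
where $\eps_1=O(n^{-0.01}\log n)$ and $\delta_1$ is negligible.

Let $\Phi(s)$ be the largest value of the left side of (\ref{chain}) over the sparse ${\bf z}$ for which $(a,{\bf z})$ gives $\Sigma=s$.
Set $\Phi(s)=0$ if there is no such ${\bf z}$. Then
\begin{eqnarray*}
P_a(E) & \leq & E_a\Phi(\Sigma)+\delta_2 \\
& \leq & e^{\eps_0}E_{a'}\Phi(\Sigma)+\delta_2 \\
& \leq & e^{\eps_0}[e^{\eps_1}P_{a'}(E)+\delta_1+\delta_2]+\delta_2.
\end{eqnarray*}
By (\ref{range}) and (\ref{sigma}), $\eps_0+\eps_1+n^{-0.02} \leq \eps$ for large $n$.
Average over the rounding and the conditioning, and apply Lemma \ref{lem2}. \qed

\subsection{Proof of Lemma \ref{lem7}}

\begin{proof}
We reduce each multiset by the moves (\ref{split}), allowing the count of zeros to become negative.
First split every nonzero element that is not a power of two, until only powers of two and zeros remain.
This takes $O(k \log M)$ moves and leaves $O(k \log M)$ nonzero elements.
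Next replace $\{2^j,2^j\}$ by $\{2^{j+1},0\}$ whenever $2^{j+1} \leq M$.
Each such move lowers the number of nonzero elements, so there are again $O(k \log M)$ moves.

At the end, every power of two other than the largest one in $\{1,\ldots,M\}$ occurs at most once.
The nonzero elements are then determined by the sum, and the count of zeros by the total count $k$.
The two multisets therefore reduce to the same vector.
\end{proof}

\end{document}
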